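# Switching BSDEs with two obstacles: existence without regularity and a sharp uniqueness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Zhong and Koo studied systems of BSDEs with an interconnected lower obstacle and a fixed upper barrier. We remove the regularity assumption on the barrier and the triangle inequality on the costs. We also allow the generator to depend on all components of $Y$, and the upper obstacle to be interconnected as well. This gives a necessary and sufficient condition for uniqueness in the switching-game system of Hu and Tang, and solves the non-Markovian existence problem of Hamadène and Mu. Two counterexamples mark the limits of the theory. Uniqueness can fail if the switching functions have any Lipschitz constant greater than one, so the uniqueness theorem of Tang, Zhong and Koo needs an extra hypothesis. It can also fail if one generator depends on another component of $Z$, which answers a question of De Angelis, Ferrari and Hamadène.

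## 1. Setting

Let $W$ be a $d$-dimensional Brownian motion on $[0,T]$ with its augmented filtration. Stopping times take values in $[0,T]$. We use three spaces:

- $\mathcal S^2$: continuous adapted processes with $\mathbb E\sup_t|X_t|^2<\infty$.
- $\mathcal M^2$: progressive processes in $L^2(dt\otimes d\mathbb P)$.
- $\mathcal H^2$: processes $X_0+C+\int Z\,dW$ in $\mathcal S^2$, with $Z\in\mathcal M^2$ and the total variation of $C$ in $L^2$.

Let $\Lambda=\{1,\dots,m\}$. On $\mathbb R^m$ we use the maximum norm and the componentwise order. Given $A_i,B_i\subset\Lambda\setminus\{i\}$, put

$$L_i(t,y)=\max_{j\in A_i}h_{ij}(t,y_j),\qquad U_i(t,y)=S_i(t)\wedge\min_{j\in B_i}\bar h_{ij}(t,y_j),$$

with $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Let $Q(t)=\{y:L(t,y)\le y\le U(t,y)\}$. The system is

$$
\begin{cases}
Y_i(t)=\xi_i+\displaystyle\int_t^T f_i(s,Y(s),Z_i(s))\,ds+\int_t^T d(K_i^+-K_i^-)-\int_t^T Z_i\,dW,\\[2mm]
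Y(t)\in Q(t),\qquad \displaystyle\int_0^T 1_{\{Y_i>L_i(s,Y)\}}\,dK_i^+=\int_0^T 1_{\{Y_i<U_i(s,Y)\}}\,dK_i^-=0 .
\end{cases}\tag{1}
$$

The system of Tang, Zhong and Koo [TZK] is the case $A_i=\Lambda\setminus\{i\}$, $B_i=\emptyset$, $f_i=f_i(t,y_i,z)$.

Call $i\to j$ a *lower edge* if $j\in A_i$ and an *upper edge* if $j\in B_i$. It is *tight* at $(t,y)$ if $y_i=h_{ij}(t,y_j)$, respectively $y_i=\bar h_{ij}(t,y_j)$. Cycles are directed. The following hypotheses are understood to hold outside one null set.

**(H1)** Each $f_i$ is progressive, $f_i(\cdot,0,0)\in\mathcal M^2$, and $|f_i(t,y,z)-f_i(t,y',z')|\le\kappa(|y-y'|+|z-z'|)$ on $\mathbb R^m\times\mathbb R^d$. Also $\xi\in L^2(\mathcal F_T)$ and $\xi\in Q(T)$.

**(H2)** The functions $h_{ij}(t,v)$ and $\bar h_{ij}(t,v)$ are adapted, continuous in $(t,v)$ and nondecreasing in $v$, with $h_{ij}(t,v)\le v\le\bar h_{ij}(t,v)$. Each $S_i$ is in $\mathcal S^2$ or is identically $+\infty$.

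**(H3)** At no $(t,y)\in[0,T]\times\mathbb R^m$ is there a cycle of tight lower edges or a cycle of tight upper edges.

**(H4)** If $L(t,y)\wedge U(t,y)\le y\le U(t,y)$, then $L(t,y)\le y$.

In the setting of [TZK], (H3) is their no-free-loop Hypothesis 3, and (H4) follows from their assumption $S(t)\in Q(t)$. For uniqueness we use one more condition.

**(N)** If $y,y'\in Q(t)$ and $\mu=\max_j(y_j-y'_j)>0$, then some $i$ satisfies $y_i-y_i'=\mu$, $\ y_i>L_i(t,y)$ and $y_i'<U_i(t,y')$.

### Notions of solution

We call $Y\in(\mathcal S^2)^m$ a *semimartingale solution* if (1) holds with $\int_0^T|Z|^2dt<\infty$ a.s. and with $K^\pm$ continuous, adapted, nondecreasing and null at $0$. It is an *$L^2$ solution* if moreover $Z_i\in\mathcal M^2$ and $K_i^\pm\in\mathcal S^2$. The latter is the notion used in [TZK]. In both cases $Y$ determines $Z$ and $K^+-K^-$.

For rough data there may be no semimartingale solution (Section 7). We therefore use a wider notion, in the spirit of the scalar theory in [HH, K, KR].

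A *driver* is a progressive function $g(t,v,z)$, uniformly Lipschitz in $(v,z)\in\mathbb R\times\mathbb R^d$, with $g(\cdot,0,0)\in\mathcal M^2$. A process $X\in\mathcal S^2$ is a *$g$-subsolution on* a stochastic interval $[\sigma,\tau]$ if on that interval

$$dX=-g(t,X,Z)\,dt+dK+Z\,dW,$$

with $Z\in\mathcal M^2$ and $K\in\mathcal S^2$ nondecreasing. For a *supersolution*, replace $dK$ by $-dK$. If $\phi$ is continuous and adapted, possibly equal to $+\infty$, then "on $\{\phi>0\}$" means "on every $[\sigma,\tau]$ such that $\phi>0$ on $[\sigma,\tau)$".

**Definition.** A *solution* is a process $Y\in(\mathcal S^2)^m$ with $Y(T)=\xi$ and $Y(t)\in Q(t)$ for all $t$, such that, for the driver $f_i(t,Y(t),z)$, each $Y_i$ is a subsolution on $\{Y_i>L_i(\cdot,Y)\}$ and a supersolution on $\{Y_i<U_i(\cdot,Y)\}$.

Every semimartingale solution is a solution (Section 3). Uniqueness among solutions thus implies uniqueness in both narrower classes.

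## 2. Previous work and new results

### Best previous results

**Fixed upper barrier.** Theorem 3.1 of [TZK] gives an $L^2$ solution when $S$ is *super-regular*, that is, a decreasing limit of Itô processes with uniformly bounded drifts and $\mathcal M^2$ diffusion coefficients. Their Theorem 4.5 treats any $S$ when the costs are additive and constant. Their Theorem 5.3 asserts uniqueness under the strict triangle inequality $h_{ij}\circ h_{jl}<h_{il}$.

Topolewski [T] treats general filtrations, $L^1$ data and general monotone lower obstacles. His generators are quasi-monotone and independent of $z$, and he requires a semimartingale between $L(\cdot,S)$ and $S$. He proves uniqueness only for additive costs and generators $f_i(t,y_i)$.

**No upper obstacle.** The basic results are in [HT1, HZ]. For nonlinear $h_{ij}$, Hamadène and Zhang [HZ] prove uniqueness assuming both the 1-Lipschitz property and the strict triangle inequality. Chassagneux, Elie and Kharroubi [CEK] remove the monotonicity of the generator for additive costs.

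**Two interconnected obstacles.** Hu and Tang [HT2] prove existence for constant costs with strict triangle inequalities and a bounded, decoupled generator. They leave uniqueness open. Under a no-free-loop condition, [DHMZ] treats Markovian data and [HMM] proves a verification theorem. Hamadène and Mu [HM1] obtain existence, and in some cases uniqueness, for costs that are Markovian of Itô type or nondecreasing in time. In [HM2] they solve the cyclic game in the Markovian case and state the non-Markovian case as open.

**Full dependence on $Z$.** De Angelis, Ferrari and Hamadène [DFH] prove Markovian existence and leave uniqueness open. The non-uniqueness example of Chassagneux and Richou [CR] concerns a different domain and reflection field.

### Main theorem

Call $f$ *quasi-monotone* if $f_i$ is nondecreasing in $y_j$ for all $j\ne i$. The generators of [TZK] and [HT2] are trivially quasi-monotone.

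**Theorem 1.** Assume (H1)–(H4).

**(a) Existence.** If $f$ is quasi-monotone, a solution exists.

**(b) Well-posedness.** If (N) holds, there is exactly one solution, with no monotonicity assumption on $f$. If $Y'$ is the solution for other data $(\xi',f')$ satisfying (H1), then

$$\mathbb E\sup_t|Y-Y'|^2\le C(\kappa,T)\,\mathbb E\Big[|\xi-\xi'|^2+\int_0^T\sup_{i,y,z}|f_i-f_i'|^2\,dt\Big].$$

Condition (N) holds if all $h_{ij},\bar h_{ij}$ are 1-Lipschitz in $v$ and no $y\in Q(t)$ has a cycle of tight edges, of either or mixed type.

**(c) Regularity.** Let $Y$ be any solution.

1. If $L_i(t,Y(t))<U_i(t,Y(t))$ for all $i,t$, then $Y$ is a semimartingale solution.
2. $Y$ is an $L^2$ solution if and only if $L(\cdot,Y)\le X\le U(\cdot,Y)$ for some $X\in(\mathcal H^2)^m$.
3. If $h_{ij}(t,v)=v-c_{ij}(t)$ with all $c_{ij}\in\mathcal H^2$, then $Y$ is an $L^2$ solution, however rough $S$ and $\bar h$ are.

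### Consequences

**Corollary 2 (the system of [TZK]).** Let all $B_i$ be empty, $S\in(\mathcal S^2)^m$ and $S(t)\in Q(t)$. Assume (H1)–(H3).

- If $f$ is quasi-monotone, a solution exists.
- If the $h_{ij}$ are 1-Lipschitz, there is exactly one solution for every $f$. No triangle inequality is needed.
- Every solution is an $L^2$ solution if $L(\cdot,S)\le X\le S$ for some $X\in(\mathcal H^2)^m$, in particular if $S$ is super-regular. The same holds for additive costs in $\mathcal H^2$.
- Every solution is a semimartingale solution if $L_i(\cdot,S)<S_i$ for all $i$.

This contains both existence theorems of [TZK], with their notion of solution.

In a *switching game*, $\Lambda=\Lambda_1\times\Lambda_2$ and

$$L_{ab}=\max_{a'\ne a}\big(y_{a'b}-c_{aa'}(t)\big),\qquad U_{ab}=\min_{b'\ne b}\big(y_{ab'}+\bar c_{bb'}(t)\big).$$

For constant costs, a *trap* is a point $y\in Q$ together with a nonempty set $I\subset\Lambda$ such that, at $y$, a tight edge leaves every $i\in I$ and no tight edge joins $I$ and $\Lambda\setminus I$ in either direction.

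**Corollary 3 (the system of [HT2]).** Assume (H1). Let the costs be nonnegative, continuous and adapted, and let every cycle of a single player have positive total cost at all times.

1. A solution exists if $f$ is quasi-monotone. There is exactly one solution for every $f$ if no cycle in $\Lambda$ ever has $\sum c=\sum\bar c$. Solutions are $L^2$ solutions if the costs $c_{aa'}$ are in $\mathcal H^2$.
2. For constant costs, there is exactly one $L^2$ solution for every $(\xi,f)$ **if and only if there is no trap**. If there is a trap, some constant $\xi$ and $f$ admit a continuum of $L^2$ solutions.

Traps occur only when the costs lie in a finite union of hyperplanes. They do occur under the hypotheses of [HT2]. With two modes per player and all costs equal to $1$, take $y_{11}=y_{22}=0$, $y_{12}=y_{21}=1$ and $I=\Lambda$.

**Corollary 4 (the system of [HM2]).** Assume (H1). Let $L_i=y_{i+1}-c_i(t)$ and $U_i=y_{i+1}+\bar c_i(t)$, with indices modulo $m\ge2$. Let $c_i,\bar c_i\ge0$ be continuous and adapted, with $c_i+\bar c_i>0$. Suppose $\sum_i\varphi_i\ne0$ for all $t$ and all choices $\varphi_i\in\{-c_i(t),\bar c_i(t)\}$. Then there is exactly one semimartingale solution. No Markovian structure is needed.

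### Sharpness

**Theorem 5.**

**(a)** Let $\lambda\in(1,2]$. Take the system of [TZK] with $m=2$, $S\equiv(1,1)$, $\xi=0$ and $h_{12}(v)=h_{21}(v)=\min(v,\lambda v)-1$. There is a generator in $\mathcal M^2$, independent of $(y,z)$, with a continuum of bounded $L^2$ solutions.

**(b)** There is a system with three modes, equal constant costs, constant terminal value, no upper obstacle, and a continuous generator $f(t,W_t,Z_1)$ that is Lipschitz in $Z_1$, which has two bounded $L^2$ solutions. It satisfies the assumptions of [DFH].

With $h_{ii}(v)=v$, example (a) satisfies every hypothesis of [TZK, Theorem 5.3]. The uniqueness assertion there is therefore false as stated, and the Lipschitz constant $1$ in Corollary 2 cannot be increased. The gap in [TZK] is the backward recursion used to solve the switched equation. It does not give uniqueness when the number of switches is finite but unbounded.

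We do not treat the general filtrations and $L^1$ data of [T], or the construction of optimal strategies.

**Sources of the methods.** Monotone iteration and the use of loops to exclude jumps come from [HZ, TZK]. Lemma 10 adapts the loop argument of Ishii and Koike [IK]. The final contraction follows [CEK]. Our main tool is Lemma 6, which is used for existence, uniqueness and regularity and replaces all estimates on $K^\pm$.

## 3. Scalar tools

Let $\mathcal E^g_{\sigma,\tau}[\eta]$ be the value at $\sigma$ of the BSDE with driver $g$ and terminal value $\eta\in L^2(\mathcal F_\tau)$ at $\tau$. We use four known facts.

**(F1)** (Standard theory, see [EPQ].) The operator $\mathcal E^g$ is time-consistent and monotone in $\eta$ and $g$, and the usual $L^2$ estimates hold. In particular, $\mathcal E^{g_n}_{\sigma,\tau_n}[\eta_n]\to\mathcal E^g_{\sigma,\tau}[\eta]$ in $L^2$ provided that $\tau_n\to\tau$ a.s., $\eta_n\to\eta$ in $L^2$, the $g_n$ have a common Lipschitz constant, and $\sup_{v,z}|g_n-g|\to0$ in $\mathcal M^2$.

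**(F2)** (Nonlinear Doob–Meyer theorem [P].) A process $X\in\mathcal S^2$ is a $g$-subsolution on $[\sigma,\tau]$ if and only if $X_\alpha\le\mathcal E^g_{\alpha,\beta}[X_\beta]$ for all stopping times $\sigma\le\alpha\le\beta\le\tau$. The symmetric statement holds for supersolutions.

**(F3)** ([HH].) Let $\ell,u\in\mathcal S^2$ with $\ell<u$ on $[0,T]$, and let $\ell_T\le\eta\le u_T$. For any driver, the scalar BSDE with terminal value $\eta$ reflected between $\ell$ and $u$ has a semimartingale solution, in the sense of Section 1.

**(F4)** ([DM, VI.48–50].) A bounded predictable process $X$ has a.s. left-continuous paths if $\mathbb EX_{\theta_k}\to\mathbb EX_\theta$ for all stopping times $\theta_k\uparrow\theta$. It has a.s. right-continuous paths if this holds for all $\theta_k\downarrow\theta$.

To see that a semimartingale solution is a solution, suppose $Y_i>L_i(\cdot,Y)$ on $[\sigma,\tau)$. Then $K_i^+$ is constant on $[\sigma,\tau]$. Localizing $Z_i$ and $K_i^-$ and passing to the limit by (F1) gives the inequality in (F2). The supersolution property is symmetric. The same argument applies to (F3).

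**Lemma 6 (gluing).** Let $\alpha\le\beta$ be stopping times and let $X,R^1,\dots,R^N\in\mathcal S^2$. Suppose $R^k\le X$ and $R^k$ is a $g$-subsolution on $\{\phi^k>0\}$. Suppose also that, a.s., for every $t\in[\alpha,\beta)$ there is $k$ with $R^k_t=X_t$ and $\phi^k_t>0$. Then $X$ is a $g$-subsolution on $[\alpha,\beta]$.

*Proof.* The hypotheses pass to subintervals. By (F2) it suffices to prove $X_\alpha\le\mathcal E^g_{\alpha,\beta}[X_\beta]$.

Let $\mathcal T$ be the set of stopping times $\sigma\in[\alpha,\beta]$ with $X_\alpha\le\mathcal E^g_{\alpha,\sigma}[X_\sigma]$. It contains $\sigma_1=\alpha$ and is closed under increasing limits by (F1). Among its elements that are at least $\sigma_n$, choose $\sigma_{n+1}$ with expectation within $1/n$ of the supremum. Then $\sigma=\lim\sigma_n$ is a maximal element of $\mathcal T$.

Suppose $\mathbb P(\sigma<\beta)>0$. For some $k$ the event

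$$F=\{\sigma<\beta,\ R^k_\sigma=X_\sigma,\ \phi^k_\sigma>0\}\in\mathcal F_\sigma$$

has positive probability. Put $\tau=\inf\{t\ge\sigma:\phi^k_t\le0\}\wedge\beta$ on $F$, and $\tau=\sigma$ elsewhere. On $F$ we have $\tau>\sigma$ and

$$X_\sigma=R^k_\sigma\le\mathcal E^g_{\sigma,\tau}[R^k_\tau]\le\mathcal E^g_{\sigma,\tau}[X_\tau].$$

Off $F$ we have $X_\sigma=\mathcal E^g_{\sigma,\tau}[X_\tau]$. By time-consistency $\tau\in\mathcal T$, which contradicts maximality. ∎

Let $\ell\le u$ be in $\mathcal S^2$ and $\ell_T\le\eta\le u_T$. We say that $X\in\mathcal S^2$ *solves* $(\eta,g,\ell,u)$ if $X_T=\eta$, $\ell\le X\le u$, and $X$ is a $g$-subsolution on $\{X>\ell\}$ and a $g$-supersolution on $\{X<u\}$. Results like the next lemma appear in [K, KR]; we include a short proof.

**Lemma 7.**

(a) Let $X$ and $X'$ solve $(\eta,g,\ell,u)$ and $(\eta',g',\ell',u')$, with $\kappa$-Lipschitz drivers. If $\eta\le\eta'$, $g\le g'$, $\ell\le\ell'$ and $u\le u'+\varepsilon$ for a constant $\varepsilon\ge0$, then $X\le X'+\varepsilon e^{\kappa T}$.

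(b) Let $X^n$ solve $(\eta^n,g_n,\ell^n,u^n)$. Suppose $(X^n,\ell^n,u^n)\to(X,\ell,u)\in(\mathcal S^2)^3$ uniformly a.s., $\sup_{n,t}|X^n_t|\in L^2$, and $g_n\to g$ as in (F1). Then $X$ solves $(X_T,g,\ell,u)$.

(c) Every problem $(\eta,g,\ell,u)$ has exactly one solution.

*Proof.* (a) Fix $t$ and let $\rho=\inf\{s\ge t:X_s=\ell_s\text{ or }X'_s=u'_s\}\wedge T$. In each of the three cases $X_\rho\le X'_\rho+\varepsilon$. Hence

$$X_t\le\mathcal E^g_{t,\rho}[X_\rho]\le\mathcal E^{g'}_{t,\rho}[X'_\rho]+\varepsilon e^{\kappa T}\le X'_t+\varepsilon e^{\kappa T}.$$

(b) Suppose $X>\ell$ on $[\sigma,\tau)$. Put $\tau_n=\inf\{t\ge\sigma:X^n_t=\ell^n_t\}\wedge\tau$. Uniform convergence gives $\tau_n\to\tau$ a.s. Pass to the limit in $X^n_\sigma\le\mathcal E^{g_n}_{\sigma,\tau_n}[X^n_{\tau_n}]$ by (F1), and apply (F2). The supersolution property is symmetric.

(c) Uniqueness follows from (a). By (F3), the problem $(\eta,g,\ell,u+1/n)$ has a solution $X^n$. By (a), $|X^n-X^k|\le e^{\kappa T}|1/n-1/k|$. Now apply (b). ∎

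**Lemma 8.** Let $G(t,z)=\gamma_t+\kappa|z|$ with $0\le\gamma\in\mathcal M^2$. Let $X^n\in\mathcal S^2$ increase to $X$, with $\sup_{n,t}|X^n_t|\in L^2$. Let $q$ be deterministic and let $\tau\ge q$ be a stopping time.

(a) If every $X^n$ is a $G$-subsolution on $[q,\tau]$, then $X$ is a.s. left-continuous on $(q,\tau]$.

(b) If every $-X^n$ is a $G$-subsolution on $[q,\tau]$, then $X$ is a.s. right-continuous on $[q,\tau)$.

*Proof.* The process $X$ is predictable and has lower semicontinuous paths. By (F1), the inequalities in (F2) pass to the limit. All stopping times below lie in $[q,\tau]$.

In case (a), let $\theta_k\uparrow\theta$. Then $X_{\theta_k}\le\mathcal E^G_{\theta_k,\theta}[X_\theta]$, and the right side tends to $X_\theta$ a.s. because BSDE solutions are continuous. With lower semicontinuity, $X_{\theta_k}\to X_\theta$ a.s.

In case (b), let $\theta_k\downarrow\theta$. Taking expectations in $-X_\theta\le\mathcal E^G_{\theta,\theta_k}[-X_{\theta_k}]$ gives

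$$\mathbb EX_{\theta_k}\le\mathbb EX_\theta+\mathbb E\int_\theta^{\theta_k}G(t,Z^k_t)\,dt,$$

where the $Z^k$ are bounded in $\mathcal M^2$. The last term tends to $0$ by the Cauchy–Schwarz inequality. Lower semicontinuity gives $\mathbb E(X_{\theta_k}-X_\theta)^-\to0$. Hence $X_{\theta_k}\to X_\theta$ in $L^1$.

In both cases apply (F4) to $\arctan X_{t\wedge\tau}$ on $[q,T]$. ∎

## 4. Existence: proof of Theorem 1(a)

**Lemma 9.** Fix $(t,\omega)$ and omit it from the notation. Let $y\le\bar y$ and $I=\{i:y_i<\bar y_i\}$. Then $I$ is empty in each of the following cases:

(a) $y\ge L(y)$, and $\bar y_i\le L_i(\bar y)$ for all $i\in I$;

(b) $\bar y\le U(\bar y)$, and $y_i\ge U_i(y)$ for all $i\in I$.

*Proof.* (a) For $i\in I$ choose $j\in A_i$ with $\bar y_i\le h_{ij}(\bar y_j)$. Since $h_{ij}(y_j)\le y_i<\bar y_i$, we have $j\in I$. If $I\neq\emptyset$, iteration gives a cycle along which $\bar y_i\le h_{ij}(\bar y_j)\le\bar y_j$. All these inequalities must be equalities, contradicting (H3).

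(b) For $i\in I$ we have $y_i<\bar y_i\le S_i$, so $y_i\ge\bar h_{ij}(y_j)$ for some $j\in B_i$. Since $\bar h_{ij}(\bar y_j)\ge\bar y_i>y_i$, we have $j\in I$. A cycle along which $y_i\ge\bar h_{ij}(y_j)\ge y_j$ again contradicts (H3). ∎

**Step 1: a monotone iteration.** Put $\gamma^0_t=\max_i|f_i(t,0,0)|$ and $G_0(t,v,z)=\gamma^0_t+\kappa|v|+\kappa|z|$. Define

$$V_t=\mathcal E^{G_0}_{t,T}\Big[|\xi|+\max_i\sup_s S_i(s)^-\Big].$$

Since $G_0\ge0$, we have $V\ge0$ and $S_i\ge-V$. Let $\mathcal P$ be the set of $P\in(\mathcal S^2)^m$ with $|P|\le V$ and $P(T)\le\xi$. For $P\in\mathcal P$, (H2) gives $L_i(\cdot,P)\le V$ and $U_i(\cdot,P)\ge-V$. Set

$$\ell_i^P=\big(L_i(\cdot,P)\wedge U_i(\cdot,P)\big)\vee(-V-1),\qquad u_i^P=U_i(\cdot,P)\wedge(V+1),\qquad\eta_i^P=\xi_i\wedge u_i^P(T).$$

These barriers lie in $\mathcal S^2$ and satisfy $\ell_i^P\le u_i^P$. Since $L(T,P(T))\le L(T,\xi)\le\xi$, we also have $\ell_i^P(T)\le\eta_i^P$.

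Let $g_i^P(t,v,z)$ be $f_i(t,P(t),z)$ with the $i$th coordinate of $P(t)$ replaced by $v$. Let $\Gamma_i(P)$ solve $(\eta_i^P,g_i^P,\ell_i^P,u_i^P)$.

We check that $\Gamma(P)\in\mathcal P$. Write $X=\Gamma_i(P)$, and note that $|X_T|\le V_T$ and $X_T\le\xi_i$. Let $\rho$ be the first time at or after $t$ when $X\le V$. On $[t,\rho)$ we have $X>V\ge\ell_i^P$. Since $V$ is a $g_i^P$-supersolution,

$$X_t\le\mathcal E^{g_i^P}_{t,\rho}[X_\rho]\le\mathcal E^{g_i^P}_{t,\rho}[V_\rho]\le V_t.$$

Symmetrically, $X\ge-V$.

By quasi-monotonicity and Lemma 7(a), $\Gamma$ preserves order. Starting from $Y^0=(-V,\dots,-V)$, the iterates $Y^{n+1}=\Gamma(Y^n)$ therefore increase to a process $Y$. It has lower semicontinuous paths and $|Y|\le V$. Write $\ell^n,u^n$ for the barriers built from $Y^n$; they increase with $n$.

Passing to the limit in $\ell^n\le Y^{n+1}\le u^n$ and using (H4) gives $Y(t)\in Q(t)$ for all $t$. Also $Y(T)=\xi\wedge U(T,Y(T))$. Lemma 9(b), with $y=Y(T)$ and $\bar y=\xi$, gives $Y(T)=\xi$.

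**Step 2: left-continuity.** Let $G(t,z)=\gamma^0_t+\kappa V_t+\kappa|z|$. Then:

- $Y_i^{n+1}$ is a $G$-subsolution on $\{Y_i^{n+1}>\ell_i^n\}$;
- $-Y_i^{n+1}$ is a $G$-subsolution on $\{Y_i^{n+1}<u_i^n\}$;
- constants are $G$-subsolutions everywhere.

For $i\in\Lambda$ and rationals $q\in[0,T)$ and $a$, let

$$\tau=\inf\{s\ge q:\sup_n\ell_i^n(s)>a\}\wedge T.$$

On $[q,\tau)$, the inequality $Y_i^{n+1}>a$ implies $Y_i^{n+1}>\ell_i^n$. By Lemma 6, $Y_i^{n+1}\vee a$ is a $G$-subsolution on $[q,\tau]$. By Lemma 8(a), $Y_i\vee a$ is left-continuous on $(q,\tau]$. Outside one null set this holds for all $i,q,a$.

Fix such an $\omega$ and $t>0$. Put $y=Y(t)$ and $\bar y=\limsup_{s\uparrow t}Y(s)$, so that $\bar y\ge y$. Suppose that $\bar y_i>y_i$ and $\bar y_i>L_i(t,\bar y)$ for some $i$. Choose a rational $a$ with

$$\max\big(y_i,L_i(t,\bar y)\big)<a<\bar y_i .$$

By continuity and monotonicity of $L_i$,

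$$\limsup_{s\uparrow t}\,\sup_n\ell_i^n(s)\le L_i(t,\bar y)\vee(-V_t-1)<a.$$

So $\tau\ge t$ for some rational $q<t$. Left-continuity of $Y_i\vee a$ at $t$ gives $\bar y_i\le a$, a contradiction.

Lemma 9(a) now gives $\bar y=y$. Together with lower semicontinuity, this shows that $Y$ is left-continuous.

**Step 3: right-continuity.** For $i\in\Lambda$, $k\in\mathbb N$ and rationals $q\in[0,T)$ and $b$, let

$$\tau=\inf\{s\ge q:u_i^k(s)\le b\}\wedge T.$$

For $n\ge k$ we have $u_i^n>b$ on $[q,\tau)$. By Lemma 6, $-(Y_i^{n+1}\wedge b)$ is a $G$-subsolution on $[q,\tau]$. By Lemma 8(b), $Y_i\wedge b$ is right-continuous on $[q,\tau)$. Outside one null set this holds for all $i,k,q,b$.

Fix such an $\omega$ and $t<T$. Put $y=Y(t)$ and $\bar y=\limsup_{s\downarrow t}Y(s)$. Then $y\le\bar y\le U(t,\bar y)$. Suppose that $y_i<\bar y_i$ and $y_i<U_i(t,y)$ for some $i$. Choose a rational $b$ with

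$$y_i<b<\min\big(\bar y_i,U_i(t,y)\big).$$

Since $b<V_t$, we have $u_i^k(t)>b$ for large $k$. Hence $q\le t<\tau$ for some rational $q$. Right-continuity of $Y_i\wedge b$ at $t$ gives $b=y_i$, a contradiction.

Lemma 9(b) now gives $\bar y=y$, so $Y$ is right-continuous.

**Step 4: conclusion.** By Dini's theorem, $Y^n$, $\ell^n$ and $u^n$ converge uniformly a.s. By Lemma 7(b), $Y_i$ solves $(\xi_i,g_i^Y,\ell_i^Y,u_i^Y)$. Since $Y\in Q$ and $|Y|\le V$,

$$\{Y_i>\ell_i^Y\}=\{Y_i>L_i(\cdot,Y)\},\qquad\{Y_i<u_i^Y\}=\{Y_i<U_i(\cdot,Y)\}.$$

Finally, $g_i^Y(t,Y_i(t),z)=f_i(t,Y(t),z)$. So $Y$ is a solution. ∎

## 5. Well-posedness: proof of Theorem 1(b)

**Lemma 10.** Let all $h_{ij},\bar h_{ij}$ be 1-Lipschitz in $v$. Suppose (N) fails for $y,y'\in Q(t)$, and let $I=\{i:y_i-y_i'=\mu\}$. Then every $i\in I$ has an edge into $I$ that is tight at both $y$ and $y'$.

*Proof.* Let $i\in I$. Either $y_i=L_i(y)$ or $y_i'=U_i(y')$. In the first case $y_i=h_{ij}(y_j)$ for some $j$, and

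$$\mu=y_i-y_i'\le h_{ij}(y_j)-h_{ij}(y_j')\le(y_j-y_j')^+\le\mu.$$

In the second case $y_i'<y_i\le S_i$, so $y_i'=\bar h_{ij}(y_j')$ for some $j$. The same chain then holds with $\bar h_{ij}$. In both cases equality holds throughout, which is the claim. ∎

Following these edges produces a tight cycle at $y$. This proves the last sentence of Theorem 1(b).

Now assume (N). Let $Y,Y'$ be solutions for $(\xi,f)$ and $(\xi',f')$, and suppose that

$$\gamma_t=\max_i\sup_z|f_i(t,Y(t),z)-f_i'(t,Y'(t),z)|$$

belongs to $\mathcal M^2$. Put $G(t,z)=\gamma_t+\kappa|z|$ and

$$\phi^i=\big(Y_i-L_i(\cdot,Y)\big)\wedge\big(U_i(\cdot,Y')-Y_i'\big).$$

On $\{\phi^i>0\}$, $Y_i$ is a subsolution and $Y_i'$ is a supersolution. Subtracting their equations shows that $Y_i-Y_i'$ is a $G$-subsolution there. The constant $0$ is a $G$-subsolution everywhere.

By (N), these $m+1$ processes satisfy the hypothesis of Lemma 6 with $X=\max_i(Y_i-Y_i')^+$. Thus $X$ is a $G$-subsolution on $[0,T]$. Exchanging $Y$ and $Y'$, we obtain

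$$|Y(t)-Y'(t)|\le\mathcal E^G_{t,T}\big[|\xi-\xi'|\big].$$

The standard BSDE estimate gives, with $C=C(\kappa,T)$,

$$\mathbb E\sup_{s\ge t}|Y(s)-Y'(s)|^2\le C\,\mathbb E\Big[|\xi-\xi'|^2+\int_t^T\gamma_s^2\,ds\Big].\tag{2}$$

Since $\gamma\le\kappa|Y-Y'|+\sup_{i,y,z}|f_i-f_i'|$, Gronwall's lemma gives the stability estimate, and hence uniqueness.

For existence, let $P\in(\mathcal S^2)^m$. The generator $f_i(t,P(t),z)$ does not depend on $y$. By Theorem 1(a) and uniqueness, it has exactly one solution $\Phi(P)$. By (2),

$$\mathbb E\sup_{s\ge t}|\Phi(P)(s)-\Phi(P')(s)|^2\le C\kappa^2\int_t^T\mathbb E|P(s)-P'(s)|^2\,ds.$$

So some iterate of $\Phi$ is a contraction of $(\mathcal S^2)^m$. The fixed point of $\Phi$ is a solution. ∎

## 6. Regularity: proof of Theorem 1(c)

**Part 1.** The process $Y_i$ solves the scalar problem with driver $f_i(t,Y(t),z)$ and barriers $L_i(\cdot,Y)\vee(Y_i-1)$ and $U_i(\cdot,Y)\wedge(Y_i+1)$. These barriers are in $\mathcal S^2$ and are strictly separated. By Lemma 7(c), $Y_i$ equals the semimartingale solution given by (F3).

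**A reduction.** For parts 2 and 3 it suffices to prove $Y_i\in\mathcal H^2$. Indeed, we can then write

$$dY_i=-f_i(t,Y,Z_i)\,dt-dK_i+Z_i\,dW,$$

with $Z_i\in\mathcal M^2$ and with the Jordan decomposition $K_i=K_i^+-K_i^-$ in $\mathcal S^2$.

For rational $q$, let $\tau_q=\inf\{t\ge q:Y_i=L_i(\cdot,Y)\}\wedge T$. By uniqueness of the semimartingale decomposition, $K_i$ is nonincreasing on $[q,\tau_q]$. These intervals cover $\{Y_i>L_i(\cdot,Y)\}$, so $dK_i^+$ does not charge that set. The argument for $K_i^-$ is symmetric.

**Part 2.** For necessity take $X=Y$. For sufficiency write $X_i=X_i(0)+C+\int\zeta\,dW$. Let $\Theta$ be the total variation process of $C$, and put

$$G(t,z)=\gamma^0_t+\kappa|Y(t)|+\kappa|\zeta_t|+\kappa|z|.$$

Then $\Theta$ is a $G$-subsolution everywhere, and $Y_i-X_i+\Theta$ is one on $\{Y_i>L_i(\cdot,Y)\}$. That set contains $\{Y_i>X_i\}$. By Lemma 6, $(Y_i-X_i)^++\Theta$ is a $G$-subsolution on $[0,T]$, so it lies in $\mathcal H^2$. Symmetrically, $(X_i-Y_i)^++\Theta\in\mathcal H^2$. Hence $Y_i\in\mathcal H^2$.

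**Part 3.** Write $c_{jk}=c_{jk}(0)+C_{jk}+\int\zeta_{jk}\,dW$. Let $\Theta$ be the sum of the total variation processes of all $C_{jk}$. Define $G$ as in part 2, with $\sum|\zeta_{jk}|$ in place of $|\zeta|$.

Fix $i$. Let $\pi$ be a simple, possibly empty, path of lower edges from $i$, with endpoint $j$ and total cost $c_\pi$. The process

$$R^\pi=Y_j-c_\pi+\Theta$$

satisfies $R^\pi\le Y_i+\Theta$, and it is a $G$-subsolution on $\{Y_j>L_j(\cdot,Y)\}$.

At any $(t,\omega)$, follow tight lower edges from $i$ for as long as possible. By (H3) no mode is repeated. The resulting path $\pi$ ends at a mode $j$ with $Y_j(t)>L_j(t,Y(t))$, and $R^\pi_t=Y_i(t)+\Theta_t$. By Lemma 6, $Y_i+\Theta$ is a $G$-subsolution on $[0,T]$. Hence $Y_i\in\mathcal H^2$. ∎

## 7. Proofs of the corollaries

**Corollary 2.** If $y\le S(t)$, then $L(t,y)\le L(t,S(t))\le S(t)=U(t,y)$. This gives (H4). There are no upper edges, so (H3) excludes all tight cycles. Thus (N) holds in the 1-Lipschitz case.

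The regularity statements follow from Theorem 1(c) and $L(\cdot,Y)\le L(\cdot,S)$. If $S_i$ is super-regular with drift bound $C$, then $S_i(t)+Ct$ is a decreasing limit of submartingales. It is therefore a submartingale in $\mathcal S^2$, and lies in $\mathcal H^2$ by (F2). So we may take $X=S$. ∎

*The wider notion of solution is needed.* Take $m=2$, $f=0$, $h_{12}=v-c(t)$ and $h_{21}=v-1$, where $c>0$ is deterministic, continuous and of infinite variation. Let $S=(-c,0)$ and $\xi=S(T)$. Then $Y=S$ is a solution, and it is the only one by Corollary 2. It is not a semimartingale.

**Corollary 3.** Hypotheses (H2) and (H3) are immediate. To check (H4), let $L(y)\wedge U(y)\le y\le U(y)$ and suppose $y_{ab}<y_{a'b}-c_{aa'}$. Then $y_{ab}=U_{ab}(y)=y_{ab'}+\bar c_{bb'}$ for some $b'$, and

$$y_{ab'}<y_{a'b}-\bar c_{bb'}-c_{aa'}\le y_{a'b'}-c_{aa'}.$$

So the same violation occurs at $(a,b')$. Iterating produces a cycle of tight upper edges, contradicting (H3).

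Summing the equalities along a tight cycle gives $\sum c=\sum\bar c$. Part 1 now follows from Theorem 1. Since a trap contains a tight cycle, this also proves the remark about hyperplanes.

For part 2, suppose (N) fails for $y,y'$, and let $I$ be as in Lemma 10. The constraints are affine, so $(y+y')/2\in Q$, and an edge is tight there exactly when it is tight at both $y$ and $y'$. Such an edge $i\to j$ has $y_i-y_i'=y_j-y_j'$, so it cannot join $I$ and its complement. By Lemma 10, the midpoint and $I$ form a trap. Hence the absence of traps implies (N), and Theorem 1(b),(c) gives a unique $L^2$ solution.

Conversely, let $(y,I)$ be a trap. Choose $\varepsilon>0$ with $y+w1_I\in Q$ for $|w|\le\varepsilon T$. For each $i\in I$ choose a tight edge leaving $i$. Put $f_i=-\varepsilon$ if it is a lower edge, and $f_i=\varepsilon$ if it is an upper edge. Put $f_i=0$ for $i\notin I$, and $\xi=y$. For every $r\in[-\varepsilon,\varepsilon]$,

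$$Y(t)=y+r(T-t)1_I$$

is an $L^2$ solution. Here $Z=0$, with $K_i^+=(\varepsilon+r)t$ in the lower case and $K_i^-=(\varepsilon-r)t$ in the upper case. All other components of $K^\pm$ vanish. ∎

**Corollary 4.** Here $L_i<U_i$ everywhere, which gives (H4). The loop condition excludes all tight cycles, which gives (H3) and (N). Apply Theorem 1(b) and part 1 of Theorem 1(c). ∎

## 8. Proof of Theorem 5

Take $T=1$ and $d=1$.

### (a) Lipschitz constant greater than one

Write $h(v)=\min(v,\lambda v)-1$, so that $h(v)=\lambda v-1$ for $v\le0$. Let $t_n=1-1/(n+1)$ for $n\ge0$. Divide $[t_n,t_{n+1}]$ into thirds of length $\delta_n$.

Let $E_n$ be an event of probability $1/\lambda$ determined by $W_{t_n+\delta_n}-W_{t_n}$. Put $\Omega_0=\Omega$ and $\Omega_{n+1}=\Omega_n\cap E_n$, so that $\mathbb P(\Omega_n)=\lambda^{-n}$.

On the $n$th interval let $(i,j)=(1,2)$ if $n$ is even, and $(i,j)=(2,1)$ if $n$ is odd. Set $f_j=0$. On the three thirds, set $f_i$ equal to

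$$0,\qquad\delta_n^{-1}1_{\Omega_{n+1}},\qquad-2\delta_n^{-1}1_{\Omega_{n+1}},$$

respectively. Then $f$ is adapted. It lies in $\mathcal M^2$ because $\sum_n\lambda^{-n}/\delta_n<\infty$.

Fix any $x\in[-\tfrac12,0]$. On the first third define

$$(Y_i,Y_j)(t)=(\lambda x,x)\,\mathbb P(\Omega_{n+1}\mid\mathcal F_t).$$

On the other two thirds put $Y=0$ off $\Omega_{n+1}$. On $\Omega_{n+1}$ put $Y_j=x$ and

$$Y_i(t)=\begin{cases}\lambda x-(t-t_n-\delta_n)/\delta_n&\text{on the second third},\\[1mm]\max\{\lambda x-1,\ x/\lambda-2(t_{n+1}-t)/\delta_n\}&\text{on the last third}.\end{cases}$$

*Continuity.* The pieces match within the interval, since $x/\lambda-2\le\lambda x-1$. At $t_n$ we have $(Y_i,Y_j)=(x,x/\lambda)1_{\Omega_n}$. At $t_{n+1}$ we have $(Y_j,Y_i)=(x,x/\lambda)1_{\Omega_{n+1}}$. Since $i$ and $j$ swap, consecutive intervals match too. Almost surely some $E_n$ fails, so $Y=0$ near time $1$.

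*Constraints.* We have $-2\le Y\le0$, so the upper barrier is never reached. Since $h\le-1$ on $(-\infty,0]$, a component lying in $[-1,0]$ satisfies its lower constraint. The only remaining case is $Y_i$ on the last two thirds on $\Omega_{n+1}$. There $Y_i\ge\lambda x-1=h(Y_j)$.

*Equation.* On the first third $Y$ is a martingale and $f=0$. On the other thirds the equation holds with $Z=0$. The only reflection is $dK_i^+=2\delta_n^{-1}dt$ on the part of the last third where $Y_i=h(Y_j)$.

*Integrability.* Each $K_k^+(1)$ is at most $2\sum_n1_{\Omega_{n+1}}$, which is in $L^2$. Also $\mathbb E\int_0^1|Z_k|^2dt\le\sum_n\lambda^{-n-1}$ for $k=1,2$.

So each $x$ gives an $L^2$ solution with $Y(0)=(x,x/\lambda)$, and the data do not depend on $x$. ∎

### (b) Dependence on another component of $Z$

Write $s=1-t$ and let

$$p(t,x)=s^3\big(1+\cos(x/s)\big),\qquad b=\partial_tp+\tfrac12\partial_{xx}p.$$

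Then $p_x=-s^2\sin(x/s)$ and $|b|\le s(7+|x|)$. So $p$, $p_x$ and $b$ extend continuously by $0$ to $t=1$.

Take three modes, all switching costs equal to $40$, and $\xi=(-40,0,0)$. With $b$ and $p_x$ evaluated at $(t,W_t)$, set

$$f_1=-|b|,\qquad f_2=-b+120\big((|z_1|\wedge1)-|p_x|\big),\qquad f_3=0.$$

The generator is Lipschitz in $z$ and bounded by $C(1+|W_t|)$. The costs satisfy the strict triangle inequality, $\xi\in Q$, and the forward process is Brownian motion. Thus assumptions (A0)–(A3) of [DFH] hold.

*First solution.* Let $P_t=p(t,W_t)$, so that $0\le P_t\le2s^3$ and $dP=b\,dt+p_x\,dW$. Put

$$Y=(P-40,\ P,\ 0),\qquad Z=(p_x,p_x,0),\qquad dK_1^+=(|b|-b)\,dt,$$

with no other reflection. Since $|p_x|\le1$, we have $f_2=-b$, and all three equations hold. The constraints hold, and $Y_1=Y_2-40$ at all times.

*Second solution.* Let

$$D_t=120\,\mathbb E\Big[\int_t^1|p_x(r,W_r)|\,dr\,\Big|\,\mathcal F_t\Big],$$

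so that $D_t\le40s^3$. If $w=1-r$ satisfies $0<w\le s/2$, then $(r-t)/w^2\ge1/w\ge2$. Hence

$$\mathbb E\big[|\sin(W_r/w)|\,\big|\,\mathcal F_t\big]\ge\mathbb E\big[\sin^2(W_r/w)\,\big|\,\mathcal F_t\big]\ge\tfrac12\big(1-e^{-2(r-t)/w^2}\big)\ge\tfrac25.$$

It follows that

$$D_t\ge120\cdot\tfrac25\int_0^{s/2}w^2\,dw=2s^3\ge P_t.$$

So $-40\le P-D\le0$. Put

$$Y'=(-40,\ P-D,\ 0),\qquad Z_1'=Z_3'=0,\qquad dK_1'^+=|b|\,dt,$$

with no other reflection. Now $f_2=-b-120|p_x|$, and $P_t-D_t=\mathbb E[\int_t^1f_2\,dr\mid\mathcal F_t]$. Martingale representation gives $Z_2'\in\mathcal M^2$ for the second equation. The other two equations are immediate. The constraints hold, and $Y_1'=Y_3'-40$ at all times.

Both are bounded $L^2$ solutions, and $Y_1(0)-Y_1'(0)=2$. ∎

Adding the inactive barrier $S_i\equiv3$ turns this into a counterexample with the obstacles of [TZK] as well.

## References

Theorem numbers for [TZK] refer to the arXiv version.

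- [CEK] J.-F. Chassagneux, R. Elie, I. Kharroubi, *A note on existence and uniqueness for solutions of multidimensional reflected BSDEs*, Electron. Commun. Probab. 16 (2011).
- [CR] J.-F. Chassagneux, A. Richou, *Obliquely reflected backward stochastic differential equations*, arXiv:1710.08989.
- [DFH] T. De Angelis, G. Ferrari, S. Hamadène, *A note on a new existence result for reflected BSDEs with interconnected obstacles*, arXiv:1710.02389.
- [DHMZ] B. Djehiche, S. Hamadène, M.-A. Morlais, X. Zhao, *On the equality of solutions of max-min and min-max systems of variational inequalities with interconnected bilateral obstacles*, arXiv:1408.4282.
- [DM] C. Dellacherie, P.-A. Meyer, *Probabilities and Potential B*, North-Holland, 1982.
- [EPQ] N. El Karoui, S. Peng, M.-C. Quenez, *Backward stochastic differential equations in finance*, Math. Finance 7 (1997).
- [HH] S. Hamadène, M. Hassani, *BSDEs with two reflecting barriers: the general result*, Probab. Theory Related Fields 132 (2005).
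- [HM1] S. Hamadène, T. Mu, *Systems of reflected BSDEs with interconnected bilateral obstacles: existence, uniqueness and applications*, Bull. Sci. Math. 161 (2020).
- [HM2] S. Hamadène, T. Mu, *Zero-sum switching game, systems of reflected backward SDEs and parabolic PDEs with bilateral interconnected obstacles*, arXiv:2006.15883.
- [HMM] S. Hamadène, R. Martyr, J. Moriarty, *A probabilistic verification theorem for the finite horizon two-player zero-sum optimal switching game in continuous time*, arXiv:1806.00345.
- [HT1] Y. Hu, S. Tang, *Multi-dimensional BSDE with oblique reflection and optimal switching*, Probab. Theory Related Fields 147 (2010).
- [HT2] Y. Hu, S. Tang, *Switching game of backward stochastic differential equations and associated system of obliquely reflected backward stochastic differential equations*, Discrete Contin. Dyn. Syst. 35 (2015); arXiv:0806.2058.
- [HZ] S. Hamadène, J. Zhang, *Switching problem and related system of reflected backward SDEs*, Stochastic Process. Appl. 120 (2010); see also arXiv:0710.0908.
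- [IK] H. Ishii, S. Koike, *Viscosity solutions of a system of nonlinear second-order elliptic PDEs arising in switching games*, Funkcial. Ekvac. 34 (1991).
- [K] T. Klimsiak, *Non-semimartingale solutions of reflected BSDEs and applications to Dynkin games*, arXiv:1804.10880.
- [KR] T. Klimsiak, M. Rzymowski, *Mokobodzki's intervals: an approach to Dynkin games when value process is not a semimartingale*, arXiv:2407.15601.
- [P] S. Peng, *Monotonic limit theorem of BSDE and nonlinear decomposition theorem of Doob–Meyer's type*, Probab. Theory Related Fields 113 (1999).
- [T] M. Topolewski, *Systems of BSDEs with oblique reflection and related optimal switching problems*, arXiv:1712.05391.
- [TZK] S. Tang, W. Zhong, H. K. Koo, *Optimal switching of one-dimensional reflected BSDEs, and associated multi-dimensional BSDEs with oblique reflection*, SIAM J. Control Optim. 49 (2011); arXiv:0810.3176.
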